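\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\Tree}{\mathrm{T}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Cr}{\mathrm{C}^*_\lambda}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{Ping-pong and selflessness for group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short and elementary proof of Ozawa's theorem that an infinite countable group $\Ga$ with a topologically-free extreme boundary is $\Cs$-selfless, and that every axial sequence yields an embedding of $\Cr(\Ga*\mathbb{Z})$ into the norm ultrapower of $\Cr(\Ga)$. The required norm estimate follows from a count of paths in a finite tree, the Cauchy--Schwarz inequality, and the $\Cs$-identity.
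\end{abstract}
\maketitle

\section{Introduction}
Following L.~Robert (\cite{robert}), a $\Cs$-probability space $(A,\tau)$ with $A\neq\IC$ is called \emph{selfless} if the reduced free product $(A,\tau)*(A,\tau)$ has a state-preserving embedding into an ultrapower of $(A,\tau)$ that is diagonal on the first factor. A group $\Ga$ is \emph{$\Cs$-selfless} if this holds for $\Cr(\Ga)$ with its canonical trace. Amrutam, Gao, Kunnawalkam Elayavalli, and Patchell (\cite{agkep}) established this property, and with it strict comparison, for many groups with rapid decay. Ozawa (\cite{ozawa}) then found a dynamical criterion that needs no rapid decay. The purpose of this paper is to prove his theorem by elementary means.

\begin{defn}[\cite{ozawa}]
Let $\Ga$ act by homeomorphisms on a non-empty compact Hausdorff space $X$. One calls $X$ an \emph{extreme boundary} if the action is minimal and any two non-empty open sets $U,V\subset X$ satisfy $t(X\setminus U)\subset V$ for some $t\in\Ga$. It is \emph{topologically-free} if the points with trivial stabilizer are dense. A sequence $(z_n)_n$ in $\Ga$ is \emph{axial} if some topologically-free extreme boundary $X$ contains points $z_+$ and $z_-$ with the following properties: the points $az_\epsilon$, $(a,\epsilon)\in\Ga\times\{\pm\}$, are pairwise distinct; and, given neighborhoods $U_\pm$ of $z_\pm$, the inclusion $z_n(X\setminus U_-)\subset U_+$ holds for all large $n$.
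\end{defn}

Put $G\coloneqq\Ga*\ip{z}$, where $\ip{z}$ is infinite cyclic. For $t\in\Ga$, let $\vp_t\colon G\to\Ga$ be the retraction with $\vp_t(z)=t$.

\begin{thm}[Theorem 1 in \cite{ozawa}]\label{thm:main}
Let $\Ga$ be an infinite countable discrete group with a topologically-free extreme boundary. Then $\Ga$ is $\Cs$-selfless. Moreover, if $(z_n)_n$ is any axial sequence and $\cU$ is any free ultrafilter on $\IN$, then $g\mapsto[\vp_{z_n}(g)]_n$ extends to a trace-preserving embedding
\[
\Cr(\Ga*\ip{z})\hookrightarrow\Cr(\Ga)^\cU.
\]
\end{thm}

The difficulty lies in the continuity for the reduced norm. Ozawa determines the spectrum of a commutative subalgebra of $C(X)^\cU$ as a ``tree-graded'' space, maps it measurably to the compactified Bass--Serre tree of $G$, and deduces a weak containment from the relative amenability of the action on the latter. His second argument (Section~8 in \cite{ozawa}) relies on the universal property of Toeplitz--Pimsner algebras (\cite{pimsner}). It proves selflessness for more groups, but not the assertion on axial sequences. Klisse and Pagliero (\cite{kp}) recently gave another proof of Theorem~\ref{thm:main} and extended it to crossed products. There the continuity comes from Hasegawa's universality theorem for an algebra containing the reduced free product (\cite{hasegawa}), which in turn rests on Cuntz--Pimsner theory. The short argument in \cite{jabbari} takes place in the tracial ultrapower; it verifies the moment conditions of Lemma~\ref{lem:injective} below, and does not supply the operator norm estimate.

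We use none of this machinery. We lift vectors from $\ell_2\Ga$ to $\ell_2G$ along a well-chosen set-theoretic section of $\vp_t$, and so compare the two regular representations directly. This gives an inequality for a single element $t$, under the following hypothesis.

\begin{defn}
An element $t\in\Ga$ \emph{plays ping-pong} with a finite set $E\subset\Ga$ if there are subsets $C_\pm\subset\Ga$ such that $\Ga=C_+\sqcup tC_-$ and the sets $aC_\epsilon$, $(a,\epsilon)\in E\times\{\pm\}$, are pairwise disjoint. A sequence $(z_n)_n$ in $\Ga$ is a \emph{ping-pong sequence} if, for every finite $E\subset\Ga$, the element $z_n$ plays ping-pong with $E$ for all large $n$.
\end{defn}

\begin{thm}\label{thm:estimate}
Let $\Ga$ be any group, and let $x\in\IC G$ be supported on words with at most $d$ letters $z^{\pm1}$. There is a finite set $E\subset\Ga$ such that
\[
\|\vp_t(x)\|_{\Cr(\Ga)}\le(2d+1)^{1/2}\,\|x\|_{\Cr(G)}
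\]
for every $t\in\Ga$ that plays ping-pong with $E$.
\end{thm}

The factor $(2d+1)^{1/2}$ is then removed by taking powers of $x^*x$. This standard device is used together with rapid decay by Louder and Magee (\cite{lm}) and in \cite{agkep}. Other ingredients also have precedents. The ping-pong hypothesis is a variant of Powers's condition (\cite{powers}); it is the disjointness condition of Ozawa's property $\mathrm{P}_{\mathrm{PHP}}$ for one element and $C=D$. Orienting the Bass--Serre tree by means of the dynamics is an idea from the proof of Theorem~8 in \cite{ozawa}, and counting positions along a geodesic goes back to Haagerup's inequality (\cite{haagerup}). What appears to be new is the section in Lemma~\ref{lem:section} and the resulting proof of Theorem~\ref{thm:estimate}.

\subsection*{Notations}
The signs $\pm$ are identified with $\pm1$. Each $g\in G$ has a unique \emph{reduced form}
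\[
g=a_1z^{\epsilon_1}\cdots a_lz^{\epsilon_l}a_{l+1},
\]
where $a_i\in\Ga$, $\epsilon_i\in\{\pm\}$, and $(a_i,\epsilon_i)\neq(1,-\epsilon_{i-1})$ for $2\le i\le l$. We put $|g|\coloneqq l$. Group homomorphisms are extended linearly to group algebras, on which $\|\cdot\|$ is the reduced $\Cs$-norm and $\|\cdot\|_2$ is the $\ell_2$-norm. The canonical trace of a reduced group $\Cs$-algebra is written $\tau$. On the ultrapower, $\|[x_n]_n\|=\lim_\cU\|x_n\|$ and $\tau^\cU([x_n]_n)=\lim_\cU\tau(x_n)$.

\section{Trees and sections}\label{sec:tree}
The Bass--Serre tree $\Tree$ of $G$ has vertex set $G/\Ga$ and base point $o\coloneqq\Ga$. Its oriented edges are the pairs $(g,\epsilon)\in G\times\{\pm\}$. The edge $(g,\epsilon)$ goes from $go$ to $gz^\epsilon o$, and its reverse is $(gz^\epsilon,-\epsilon)$. The group $G$ acts by left multiplication. Paths from $o$ without backtracking correspond to reduced words $a_1z^{\epsilon_1}\cdots a_lz^{\epsilon_l}$. Hence $\Tree$ is indeed a tree, and $go$ is at distance $|g|=|g^{-1}|$ from $o$.

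\begin{lem}\label{lem:section}
Let $F\subset G$ be a finite set with $1\in F$ and $|g|\le d$ for all $g\in F$. There is a finite set $E\subset\Ga$ with the following property. If $t$ plays ping-pong with $E$, then there is a map $\sigma\colon\Ga\to G$ such that $\vp_t\circ\sigma=\mathrm{id}_\Ga$ and $\vp_t$ is at most $(2d+1)$-to-one on $F\sigma(\Ga)$.
\end{lem}
\begin{proof}
Let $K$ be the union of the geodesics from $o$ to $g^{-1}o$, $g\in F$. It is a finite tree of diameter at most $2d$, contained in the finite graph $L\coloneqq\bigcup_{g\in F}gK$. Choose a representative $g_v\in G$ of each vertex $v$ of $L$. Every oriented edge of $L$ that leaves $v$ has the form $(g_va,\epsilon)$ with $a\in\Ga$. Let $E$ be the finite set of all $a$ that occur in this way, for all $v$.

Suppose that $t$ plays ping-pong with $E$, with sets $C_\pm$, and write $\vp\coloneqq\vp_t$. For $y\in\Ga$, call the oriented edge $(g,\epsilon)$ a \emph{$y$-arrow} if $y\in\vp(g)C_\epsilon$. The following hold.
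\begin{itemize}
\item[(a)] Exactly one orientation of each edge is a $y$-arrow, because $\Ga=\vp(g)C_+\sqcup\vp(gz)C_-$.
\item[(b)] At most one $y$-arrow in $L$ leaves a given vertex $v$, because the sets $\vp(g_v)aC_\epsilon$, $(a,\epsilon)\in E\times\{\pm\}$, are pairwise disjoint.
\item[(c)] Translation by $g\in G$ takes $y$-arrows to $\vp(g)y$-arrows.
\end{itemize}

Since $K$ has more vertices than edges, by (a) it has a vertex $v_y$ that no $y$-arrow in $K$ leaves. Every geodesic in $K$ that ends at $v_y$ consists of $y$-arrows. Indeed, its last edge is a $y$-arrow by (a), and if one of its edges is a $y$-arrow, then so is the preceding one by (b) and (a). Now $\vp$ maps each coset $g\Ga$ bijectively onto $\Ga$. We define $\sigma(y)$ to be the element of the coset $v_y$ that is mapped to $y$.

Fix $y\in\Ga$, and suppose that $h=g\sigma(y')$, with $g\in F$ and $y'\in\Ga$, satisfies $\vp(h)=y$. Thus $\vp(g)y'=y$. The geodesic in $K$ from $g^{-1}o$ to $v_{y'}=\sigma(y')o$ consists of $y'$-arrows and has length at most $2d$. By (c), its translate by $g$ is a path of $y$-arrows in $L$ from $o$ to $ho$. By (b), a path of $y$-arrows in $L$ that starts at $o$ is determined by its length. This leaves at most $2d+1$ possibilities for the coset $ho=h\Ga$, and each of them contains only one preimage of $y$.
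\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Apply Lemma~\ref{lem:section} to $F\coloneqq\{1\}\cup\operatorname{supp}x$, and let $E$, $t$, and $\sigma$ be as there. For $\xi\in\IC\Ga$, put $\tilde{\xi}\coloneqq\sum_y\xi(y)\sigma(y)\in\IC G$. Then $\vp_t(\tilde{\xi})=\xi$ and $\|\tilde{\xi}\|_2=\|\xi\|_2$. The product $x\tilde{\xi}$ is supported on $F\sigma(\Ga)$, so the Cauchy--Schwarz inequality on each fiber of $\vp_t$ gives
\[
\|\vp_t(x)\xi\|_2^2=\|\vp_t(x\tilde{\xi})\|_2^2
\le(2d+1)\|x\tilde{\xi}\|_2^2
\le(2d+1)\|x\|^2\|\xi\|_2^2.
\]
As $\IC\Ga$ is dense in $\ell_2\Ga$, the theorem follows.
\end{proof}

\section{Extreme boundaries and ping-pong}\label{sec:pingpong}
In this section $\Ga$ is infinite and countable. Both lemmas are routine (cf.\ Proposition~15 and Lemma~6 in \cite{ozawa}), and we include their proofs.

\begin{lem}\label{lem:boundary}
Every axial sequence is a ping-pong sequence. If $\Ga$ has a topologically-free extreme boundary, then it has a ping-pong sequence.
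\end{lem}
\begin{proof}
Let $X$ be the boundary in question and $E\subset\Ga$ be finite. An element $t$ plays ping-pong with $E$ as soon as there are $U_\pm\subset X$ such that $t(X\setminus U_-)\subset U_+$ and the sets $aU_\epsilon$, $(a,\epsilon)\in E\times\{\pm\}$, are pairwise disjoint. Indeed, fix any $p\in X$ and put
\[
C_-\coloneqq\{y\in\Ga: yp\in U_-\},\qquad C_+\coloneqq t(\Ga\setminus C_-).
\]
Then $\Ga=C_+\sqcup tC_-$, and the sets $aC_\epsilon$ are disjoint because $C_\epsilon p\subset U_\epsilon$.

For an axial sequence, the points $az_\epsilon$ are distinct. So sufficiently small neighborhoods $U_\pm$ of $z_\pm$ meet the above conditions with $t=z_n$ for all large $n$.

For the second assertion, take $p\in X$ with trivial stabilizer and an open set $W\ni p$ whose translates $aW$, $a\in E$, are pairwise disjoint. One has $W\neq\{p\}$, since otherwise an element of $\Ga$ would map the infinite set $X\setminus\{p\}$ into $\{p\}$. Hence $W$ contains disjoint non-empty open sets $U_\pm$, and there is $t\in\Ga$ with $t(X\setminus U_-)\subset U_+$. This $t$ plays ping-pong with $E$. Now let $E$ run through an increasing sequence of finite sets with union $\Ga$.
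\end{proof}

\begin{lem}\label{lem:injective}
If $(z_n)_n$ is a ping-pong sequence and $g\in G\setminus\{1\}$, then $\vp_{z_n}(g)\neq1$ for all large $n$.
\end{lem}
\begin{proof}
This is clear for $g\in\Ga$. Otherwise, after conjugation by an element of $\Ga$, the reduced form of $g$ is $a_1z^{\epsilon_1}\cdots a_lz^{\epsilon_l}$ with $l\geq1$. Pick $b\in\Ga\setminus\{1,a_1\}$, and suppose that $t$ plays ping-pong with $E\coloneqq\{1,b,a_1,\ldots,a_l\}$. For $(a,\delta)\in E\times\{\pm\}$ different from $(1,-\epsilon)$, one has
\[
t^\epsilon aC_\delta\subset t^\epsilon(\Ga\setminus C_{-\epsilon})=C_\epsilon.
\]
Applying this $l$ times, we see that $\vp_t(g)$ maps the non-empty set $b(C_+\cup C_-)$ into $a_1C_{\epsilon_1}$, which is disjoint from it. Thus $\vp_t(g)\neq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(z_n)_n$ be a ping-pong sequence and $\cU$ a free ultrafilter on $\IN$. By Lemma~\ref{lem:boundary}, such sequences exist and include all axial ones. Consider the $*$-homomorphism
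\[
\pi\colon\IC G\to\Cr(\Ga)^\cU,\qquad\pi(x)\coloneqq[\vp_{z_n}(x)]_n.
\]
Let $x\in\IC G$ be supported on $\{g:|g|\le d\}$. For each $k\geq1$, the element $(x^*x)^k$ is supported on $\{g:|g|\le2kd\}$. Applying Theorem~\ref{thm:estimate} to it, with $t=z_n$ for all large $n$, we obtain
\[
\|\pi(x)\|^{2k}=\|\pi((x^*x)^k)\|\le(4kd+1)^{1/2}\|x\|^{2k}.
\]
Taking $2k$-th roots and letting $k\to\infty$ gives $\|\pi(x)\|\le\|x\|$. Hence $\pi$ extends to $\Cr(G)$. By Lemma~\ref{lem:injective}, one has $\tau^\cU\circ\pi=\tau$. Since $\tau$ is faithful on $\Cr(G)$, the extension is injective.

Finally, $\Ga$ and $z\Ga z^{-1}$ generate a copy of $\Ga*\Ga$ in $G$. The restriction of $\pi$ to
\[
(\Cr(\Ga),\tau)*(\Cr(\Ga),\tau)=\Cr(\Ga*\Ga)\subset\Cr(G)
\]
is a trace-preserving embedding that is diagonal on the first factor. Therefore $\Ga$ is $\Cs$-selfless.
\end{proof}

We close with two remarks. First, compactness of $X$ was never used, so any Hausdorff space will do. Second, let $B$ be a $\Cs$-algebra acting faithfully on a Hilbert space $\cH$. The proof of Theorem~\ref{thm:estimate} and the passage to powers are unchanged when $x$ has coefficients in $B$ and $\xi$ has coefficients in $\cH$. Thus the induced map $B\otimes\Cr(G)\to(B\otimes\Cr(\Ga))^\cU$ is continuous for the minimal tensor norm, which recovers the complete $\Cs$-selflessness of $\Ga$ (Section~6 in \cite{ozawa}).

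\begin{thebibliography}{AGKP}
\bibitem[AGKP]{agkep}
T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli, and G. Patchell;
Strict comparison in reduced group $\Cs$-algebras.
arXiv:2412.06031.

\bibitem[Haa]{haagerup}
U. Haagerup;
An example of a non nuclear $\Cs$-algebra, which has the metric approximation property.
\emph{Invent. Math.} \textbf{50} (1979), 279--293.

\bibitem[Has]{hasegawa}
K. Hasegawa;
Bass--Serre trees of amalgamated free product $\Cs$-algebras and applications.
\emph{Int. Math. Res. Not. IMRN} (2019).

\bibitem[Ja]{jabbari}
A. Jabbari;
A finitary criterion for selfless tracial $\Cs$-algebras.
arXiv:2604.25382.

\bibitem[KP]{kp}
M. Klisse and M. Pagliero;
A new characterisation of selflessness.
arXiv:2610.32395.

\bibitem[LM]{lm}
L. Louder and M. Magee;
Strongly convergent unitary representations of limit groups.
With an appendix by W. Hide and M. Magee.
arXiv:2210.08953.

\bibitem[Oz]{ozawa}
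N. Ozawa;
Proximality and selflessness for group $\Cs$-algebras.
arXiv:2508.07938.

\bibitem[Pi]{pimsner}
M. V. Pimsner;
A class of $\Cs$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$.
\emph{Free probability theory}, 189--212, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997.

\bibitem[Po]{powers}
R. T. Powers;
Simplicity of the $\Cs$-algebra associated with the free group on two generators.
\emph{Duke Math. J.} \textbf{42} (1975), 151--156.

\bibitem[Ro]{robert}
L. Robert;
Selfless $\Cs$-algebras.
\emph{Adv. Math.} \textbf{478} (2025).
\end{thebibliography}
\end{document}
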